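\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\bs D}
\renewcommand{\kappa}{\varkappa}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{A short existence proof for global-in-time weak solutions\\
of Kolmogorov's two-equation model for turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
Mielke and Naumann proved that Kolmogorov's two-equation model on a
three-dimensional torus has global weak solutions with a defect measure. We
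give a short proof of their theorem, with the same hypotheses and all of its
conclusions. The approximate solutions come from a time discretization in
which every step is linear and every iterate is smooth. The limit in the
equation for the turbulent energy $k$ is taken through bounded concave
functions of $k$, so that the approximate fluxes of $k$ never have to be
estimated. As a by-product, the total energy inequality becomes an equality.
\par}

\section{Introduction}\label{s:intro}

Kolmogorov's model of 1942 (see \cite{Kol42} and the translation in
\cite{Spa91}) describes a turbulent incompressible flow by its mean velocity
$\bs u$, its mean pressure $p$, a frequency $\omega>0$, and the turbulent
kinetic energy $k>0$. It reads
\begin{subequations}\label{eq:K}
\begin{align}
 \partial_t\bs u+(\bs u\cdot\nabla)\bs u
  &=\nu_0\diver\Big(\frac k\omega\,\D(\bs u)\Big)-\nabla p+\bs f,
  \qquad \diver\bs u=0,\\
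 \partial_t\omega+\bs u\cdot\nabla\omega
  &=\nu_1\diver\Big(\frac k\omega\,\nabla\omega\Big)-\alpha_1\omega^2,\\
 \partial_t k+\bs u\cdot\nabla k
  &=\nu_2\diver\Big(\frac k\omega\,\nabla k\Big)
    +\nu_0\frac k\omega\,|\D(\bs u)|^2-\alpha_2k\omega .
\end{align}
\end{subequations}
Here $\D(\bs u)$ is the symmetric part of $\nabla\bs u$, and $\bs f$ is a given
force. As in \cite{MieNau22}, we take $\nu_1=\nu_2=\alpha_1=1$ and leave
$\nu_0,\alpha_2>0$ arbitrary. For $a,T>0$ we work on the torus
$\Omega=(\mathbb R/a\mathbb Z)^3$, put $Q=\Omega\times{]0,T[}$, and prescribe
\begin{equation}\label{eq:IC}
 \bs u=\bs u_0,\quad \omega=\omega_0,\quad k=k_0\qquad\text{at }t=0 .
\end{equation}

We know of two constructions of global weak solutions for large data. Mielke
and Naumann \cite{MieNau22}, following their announcement \cite{MieNau15},
treat the periodic problem. They add $r$-Laplacians with $3<r<11/3$ and
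lower-order corrections to all three equations, and solve the resulting system
by the theory of pseudo-monotone evolution equations. They then estimate the
three time derivatives, including the artificial terms, and use the
Aubin--Lions--Simon lemma. Bul\'\i\v cek and M\'alek \cite{BulMal19} treat
bounded domains with stick-slip conditions by a hierarchy of three approximate
problems based on truncation and Galerkin's method. They allow $\inf k_0=0$ and
obtain a local balance law for the total energy; neither is claimed here.
Strong solutions, for short times or small data, are studied in
\cite{KosKub19a,KosKub19b,CuFaSa23}.

The purpose of this paper is a simpler proof of the main result
\cite[Thm.\,4.1]{MieNau22}. It rests on the following points.
\begin{itemize}
\item[$1^\circ$] We discretize time and take the coefficients from the previous
  step. A step consists of a finite linear system and two scalar linear
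  elliptic equations with smooth coefficients. No regularizing term, cut-off,
  fixed-point theorem, or monotone operator is needed. The pointwise bounds for
  $\omega$ and $k$ are read off at extremal points.
\item[$2^\circ$] The obstacle for such a scheme is that the two factors of the
  flux $\frac k\omega\nabla k$ belong to different time levels, so the usual
  estimates do not bound this flux even in $L^1(Q)$. However, an equation with
  a non-negative defect measure is just an inequality. It suffices to pass to
  the limit in the inequality for $k/(1{+}\eps k)$, whose flux behaves like
  those of $\bs u$ and $\omega$. The integrability of $\frac k\omega\nabla k$
  is proved only for the limit, where the time lag has disappeared.
\item[$3^\circ$] One elementary lemma, which uses only a one-sided bound on the
  time increments, gives compactness for all three unknowns.
\item[$4^\circ$] The kinetic energy lost in a time step is added to the source
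  of $k$. The total energy then obeys an equality, where \cite{MieNau22}
  obtains an inequality.
\end{itemize}

The individual devices have earlier sources. Sign-preserving linearizations of
sink terms are standard in computations \cite{Pat80,MohPir94}, and the exact
difference scheme for $\dot\omega=-\omega^2$ is classical \cite{Mic94}. The
comparison functions are those of \cite{MieNau22}. The gradient estimate for
$k$ is of Boccardo--Gallou\"et type \cite{BocGal89}, as in
\cite{BulMal19,MieNau22}. Passing to the limit in inequalities for concave
functions of a temperature is a method of Feireisl \cite{Fei04} (see
\cite{YuZuo20} for incompressible fluids and \cite{AleVil02} for a kinetic
analogue), and a defect measure for the turbulent energy occurs in
\cite{Lew97}. The compactness argument goes back to Hopf \cite{Hop51}, and a
corrective source as in $4^\circ$ is used for the Euler equations in
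\cite{HeKhLa14}. Our contribution is to combine them, through $2^\circ$, into a
proof that needs only textbook tools. No result of \cite{BulMal19,MieNau22} is
used.

\section{The notion of weak solution}\label{s:def}

All function spaces over $\Omega$ consist of periodic functions, and the
subscript ``div'' marks divergence-free fields. We write $L^s(X)$ for
$L^s(0,T;X(\Omega))$, omit the Lebesgue measure in integrals, and use the
convention $(\bs u\otimes\bs v):\nabla\bs w=\sum_{i,j}u_iv_j\partial_jw_i$. By
$C^1_T(\overline Q)$ and $\mathrm{Lip}_T(\overline Q)$ we denote the $C^1$ and
the Lipschitz functions on $\overline Q=\Omega\times[0,T]$ that vanish at
$t=T$. The following notion is \cite[Def.\,3.1]{MieNau22}.

\begin{definition}\label{def:weak}
Let $\mu$ be a finite non-negative Radon measure on $\overline Q$. We call
$\{\bs u,\omega,k\}$ a \emph{weak solution of \eqref{eq:K}, \eqref{eq:IC} with
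defect measure $\mu$} if the following holds.

\smallskip\noindent
{\upshape(a)} We have $\omega>0$ and $\gamma:=k/\omega\ge\mathrm{const}>0$
a.e.\ in $Q$, and
\begin{gather*}
 \bs u\in L^\infty(\bs L^2)\cap L^2(\bs W^{1,2}_{\diver}),\qquad
 \omega\in L^\infty(L^2)\cap L^2(W^{1,2}),\\
 k\in L^\infty(L^1)\cap L^{15/14}(W^{1,15/14}),\qquad
 \gamma\big(|\D(\bs u)|+|\D(\bs u)|^2+|\nabla\omega|+|\nabla k|\big)\in L^1(Q).
\end{gather*}
{\upshape(b)} For all $\bs v\in\bs C^1_{T,\diver}(\overline Q)$ and
$\varphi,z\in C^1_T(\overline Q)$,
\begin{subequations}
\begin{align}
\label{eq:Wu}
 \int_Q\Big({-}\bs u\cdot\partial_t\bs v
   +\big(\nu_0\gamma\D(\bs u)-\bs u\otimes\bs u\big):\nabla\bs v
   -\bs f\cdot\bs v\Big)-\int_\Omega\bs u_0\cdot\bs v(0)&=0,\\
\label{eq:Wo}
 \int_Q\Big({-}\omega\,\partial_t\varphi
   +(\gamma\nabla\omega-\omega\bs u)\cdot\nabla\varphi+\omega^2\varphi\Big)
   -\int_\Omega\omega_0\,\varphi(0)&=0,\\
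\label{eq:Wk}
 \int_Q\!\Big({-}k\,\partial_tz+(\gamma\nabla k{-}k\bs u)\cdot\nabla z
   -\big(\nu_0\gamma|\D(\bs u)|^2{-}\alpha_2k\omega\big)z\Big)
   -\!\int_\Omega k_0\,z(0)&=\!\int_{\overline Q}z\dd\mu .
\end{align}
\end{subequations}
{\upshape(c)} For a.a.\ $t\in[0,T]$,
\begin{subequations}
\begin{align}
\label{eq:Ekin}
 \int_\Omega\tfrac12|\bs u(t)|^2+\int_0^t\!\!\int_\Omega\nu_0\gamma|\D(\bs u)|^2
 &\le\int_\Omega\tfrac12|\bs u_0|^2+\int_0^t\!\!\int_\Omega\bs f\cdot\bs u,\\
\label{eq:Etot}
 \int_\Omega\big(\tfrac12|\bs u(t)|^2+k(t)\big)
   +\int_0^t\!\!\int_\Omega\alpha_2k\omega
 &\le\int_\Omega\big(\tfrac12|\bs u_0|^2+k_0\big)
   +\int_0^t\!\!\int_\Omega\bs f\cdot\bs u .
\end{align}
\end{subequations}
\end{definition}

\section{The existence theorem}\label{s:thm}

We assume that, with positive constants $\omega_*$, $\omega^*$, and $k_*$,
\begin{equation}\label{eq:data}
\begin{gathered}
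 \bs f\in\bs L^2(Q),\quad \bs u_0\in\bs L^2_{\diver}(\Omega),\quad
 \omega_0\in L^\infty(\Omega),\quad k_0\in L^1(\Omega),\\
 \omega_*\le\omega_0\le\omega^*\quad\text{and}\quad k_0\ge k_*
 \quad\text{a.e.\ in }\Omega,
\end{gathered}
\end{equation}
and we set
\[
 \underline\omega(t)=\frac{\omega_*}{1+t\omega_*},\qquad
 \overline\omega(t)=\frac{\omega^*}{1+t\omega^*},\qquad
 \kappa(t)=\frac{k_*}{(1+t\omega^*)^{\alpha_2}} .
\]
Without its last sentence, the next statement is \cite[Thm.\,4.1]{MieNau22}.

\begin{theorem}[Existence of weak solutions]\label{th:main}
Under the assumptions \eqref{eq:data}, problem \eqref{eq:K}, \eqref{eq:IC} has
a weak solution $\{\bs u,\omega,k\}$ with a defect measure $\mu$ such that
\begin{gather}
\label{eq:T1}
 \underline\omega(t)\le\omega(x,t)\le\overline\omega(t)\quad\text{and}\quad
 k(x,t)\ge\kappa(t)\quad\text{for a.a. }(x,t)\in Q,\\
\label{eq:T2}
 k\in L^p(W^{1,p})\ \text{ for all }p\in{[1,2[},\qquad
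 \int_Qk\big(|\D(\bs u)|^2+|\nabla\omega|^2\big)<\infty,\\
\label{eq:T3}
 \bs u\in C_{\mathrm w}([0,T];\bs L^2(\Omega)),\quad
 \omega\in C_{\mathrm w}([0,T];L^2(\Omega)),\quad
 \bs u(0)=\bs u_0,\quad\omega(0)=\omega_0 .
\end{gather}
For every $\sigma>16/5$ the distributional time derivatives satisfy
\begin{subequations}\label{eq:T4}
\begin{gather}
 \bs u'\in L^{4/3}\big(0,T;\bs W^{1,\sigma}_{\diver}(\Omega)^*\big),\qquad
 \omega'\in L^{4/3}\big(0,T;W^{1,\sigma}(\Omega)^*\big),\\
 \int_0^T\!\langle\bs u',\bs v\rangle
  +\int_Q\big(\nu_0\gamma\D(\bs u)-\bs u\otimes\bs u\big):\nabla\bs v
  =\int_Q\bs f\cdot\bs v
  \quad\text{for all }\bs v\in L^\sigma(\bs W^{1,\sigma}_{\diver}),\\
 \int_0^T\!\langle\omega',\varphi\rangle
  +\int_Q(\gamma\nabla\omega-\omega\bs u)\cdot\nabla\varphi
  =-\int_Q\omega^2\varphi
  \quad\text{for all }\varphi\in L^\sigma(W^{1,\sigma}).
\end{gather}
\end{subequations}
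Moreover, \eqref{eq:Etot} holds with equality for a.a.\ $t\in[0,T]$.
\end{theorem}

We record two standard facts for the proof. First, let $d>0$, $c>0$, $g$, and
$\bs b$ be smooth on $\Omega$ with $\diver\bs b=0$. Then
\begin{equation}\label{eq:ell}
 c\,\psi+\bs b\cdot\nabla\psi-\diver(d\,\nabla\psi)=g
 \quad\text{has a unique solution }\psi\in C^\infty(\Omega).
\end{equation}
Indeed, $\int_\Omega\psi\,\bs b\cdot\nabla\psi=0$, so the Lax--Milgram lemma
gives a unique solution in $W^{1,2}(\Omega)$, and interior elliptic regularity
makes it smooth \cite[Sec.\,6.2.1, 6.3.1]{Eva10}. Second, H\"older's and
Sobolev's inequalities give, for $g\ge0$ and $s>0$,
\begin{equation}\label{eq:interp}
 \int_\Omega g^{2s+2/3}\le\|g\|_{L^1}^{2/3}\,\|g^s\|_{L^6}^2
 \le C\,\|g\|_{L^1}^{2/3}\,\|g^s\|_{W^{1,2}}^2 .
\end{equation}

\section{Proof of the existence theorem}\label{s:proof}

\subsection{Approximate solutions and their pointwise bounds}

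For $N\in\mathbb N$ let $h=T/N$ and $t_n=nh$. Let $\bs V_h$ be the space of
real divergence-free trigonometric polynomials with modes
$\mathrm e^{2\pi\mathrm i\,m\cdot x/a}$, $|m|\le N$, and let $P_h$ be the
$\bs L^2$-orthogonal projection onto $\bs V_h$. We put $\bs u^0=P_h\bs u_0$,
and we obtain $\omega^0$, $k^0$ from $\omega_0$, $k_0$ by convolution with a
non-negative mollifier of radius $h$. This preserves the bounds in
\eqref{eq:data} and the integral of $k_0$, and
$\{\bs u^0,\omega^0,k^0\}\to\{\bs u_0,\omega_0,k_0\}$ in
$\bs L^2\times L^2\times L^1$ as $h\to0$.

For $n=1,\dots,N$ let $\bs f^n$ be the mean of $\bs f$ over ${]t_{n-1},t_n[}$
and
\begin{gather*}
 \gamma^n=\frac{k^{n-1}}{\omega^{n-1}},\qquad
 A^n\psi=\diver\big(\psi\,\bs u^{n-1}-\gamma^n\nabla\psi\big),\\
 S^n=\nu_0\gamma^n|\D(\bs u^n)|^2+\frac{|\bs u^n-\bs u^{n-1}|^2}{2h}.
\end{gather*}
We determine $\bs u^n\in\bs V_h$, then $\omega^n$, and then $k^n$ from the
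linear equations
\begin{subequations}\label{eq:S}
\begin{align}
\label{eq:Su}
 \int_\Omega\Big(\frac{\bs u^n{-}\bs u^{n-1}}h\cdot\bs w
  +\big(\nu_0\gamma^n\D(\bs u^n)-\bs u^n\otimes\bs u^{n-1}\big):\nabla\bs w\Big)
  &=\int_\Omega\bs f^n\cdot\bs w,\\
\label{eq:So}
 \frac{\omega^n-\omega^{n-1}}h+A^n\omega^n&=-\omega^{n-1}\omega^n,\\
\label{eq:Sk}
 \frac{k^n-k^{n-1}}h+A^nk^n&=S^n-\alpha_2\,\omega^nk^n,
\end{align}
\end{subequations}
where \eqref{eq:Su} is required for all $\bs w\in\bs V_h$.

\begin{lemma}\label{l:scheme}
The scheme \eqref{eq:S} has a unique smooth solution, and for $n=0,\dots,N$
\begin{equation}\label{eq:bounds}
 \underline\omega(t_n)\le\omega^n\le\overline\omega(t_n)
 \quad\text{and}\quad k^n\ge\kappa(t_n)\quad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Assume the claim for $n-1$, so that $\gamma^n$ is smooth and positive. Since
$\int_\Omega(\bs w\otimes\bs u^{n-1}):\nabla\bs w=0$, the bilinear form in
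\eqref{eq:Su} is positive definite on the finite-dimensional space $\bs V_h$.
This gives $\bs u^n$, and \eqref{eq:ell} gives $\omega^n$.

At a maximum point of $\omega^n$ we have
$A^n\omega^n=-\gamma^n\Delta\omega^n\ge0$, hence $\omega^n\le R(\omega^{n-1})$
with $R(s)=s/(1{+}hs)$. At a minimum point the reverse inequality holds. The
function $R$ is increasing, and $1/R(s)=1/s+h$ shows that it maps
$\overline\omega(t_{n-1})$ to $\overline\omega(t_n)$ and
$\underline\omega(t_{n-1})$ to $\underline\omega(t_n)$. The bounds for
$\omega^n$ follow.

Now \eqref{eq:ell} gives $k^n$. At a minimum point of $k^n$ we find
$(1+\alpha_2h\omega^n)k^n\ge k^{n-1}\ge\kappa(t_{n-1})$, because $S^n\ge0$. As
$\overline\omega$ decreases,
\[
 1+\alpha_2h\omega^n\le\exp\Big(\alpha_2\int_{t_{n-1}}^{t_n}\overline\omega\Big)
 =\frac{\kappa(t_{n-1})}{\kappa(t_n)},
\]
and therefore $k^n\ge\kappa(t_n)$.
\end{proof}

To a sequence $(v^n)$ we associate step functions by setting, for
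$t\in{]t_{n-1},t_n]}$,
\[
 v_h(t)=v^n,\qquad \check v_h(t)=v^{n-1},\qquad
 \partial_hv_h(t)=\frac{v^n-v^{n-1}}h,\qquad \bar t=t_n .
\]
By \eqref{eq:bounds} we have
\begin{equation}\label{eq:gamma}
 0<\kappa(T)/\omega^*\le\gamma_h\le\check k_h/\underline\omega(T).
\end{equation}

\subsection{Energy estimates and concave functions of $k_h$}

We take $\bs w=\bs u^n$ in \eqref{eq:Su}, integrate \eqref{eq:Sk} over
$\Omega$, and sum over $n$. For $t\in{]0,T]}$ this gives
\begin{subequations}
\begin{align}
\label{eq:E1}
 \int_\Omega\tfrac12|\bs u_h(t)|^2+\int_0^{\bar t}\!\!\int_\Omega S_h
  &=\int_\Omega\tfrac12|\bs u^0|^2
   +\int_0^{\bar t}\!\!\int_\Omega\bs f\cdot\bs u_h,\\
\label{eq:E2}
 \int_\Omega k_h(t)+\int_0^{\bar t}\!\!\int_\Omega\alpha_2k_h\omega_h
  &=\int_\Omega k_0+\int_0^{\bar t}\!\!\int_\Omega S_h .
\end{align}
\end{subequations}
Next let $H\in C^2({]0,\infty[})$ be increasing and concave. Then
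$H(k^n)-H(k^{n-1})\ge H'(k^n)(k^n-k^{n-1})$. Multiplying \eqref{eq:Sk} by
$H'(k^n)$ we thus obtain, pointwise in $Q$,
\begin{equation}\label{eq:concave}
 \partial_hH(k_h)+A_hH(k_h)\ge
 H'(k_h)\big(\nu_0\gamma_h|\D(\bs u_h)|^2-\alpha_2k_h\omega_h\big)
 +|H''(k_h)|\,\gamma_h|\nabla k_h|^2 .
\end{equation}
We will use powers and the bounded functions $H_\eps(s)=s/(1{+}\eps s)$.
Below, ``bounded'' always means uniformly in $h$; the bounds may depend on the
fixed parameters $\theta$ and $\eps$.

\begin{lemma}\label{l:est}
Let $0<\theta<1/2$ and $\eps>0$, and let
\begin{equation}\label{eq:list}
 v_h=\omega_h,\qquad v_h=k_h^\theta,\qquad\text{or}\qquad v_h=H_\eps(k_h).
\end{equation}
Then $\bs u_h$ and $v_h$ are bounded in $L^\infty(L^2)\cap L^2(W^{1,2})$, and
$\sqrt{\gamma_h}\,\D(\bs u_h)$ and $\sqrt{\gamma_h}\,\nabla v_h$ are bounded in
$\bs L^2(Q)$. Moreover, $k_h$ and $\gamma_h$ are bounded in $L^\infty(L^1)$,
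and $k_h$ is bounded in $L^{4/3}(Q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:E1}, $M=\|\bs u_h\|_{L^\infty(\bs L^2)}$ satisfies
$M^2\le\|\bs u_0\|_{\bs L^2}^2+2M\|\bs f\|_{L^1(\bs L^2)}$. Hence $M$ and
$\int_QS_h\ge\nu_0\int_Q\gamma_h|\D(\bs u_h)|^2$ are bounded. By \eqref{eq:E2}
and \eqref{eq:gamma}, $k_h$ and $\gamma_h$ are bounded in $L^\infty(L^1)$. In
particular, each $v_h$ is bounded in $L^\infty(L^2)$.

Testing \eqref{eq:So} with $\omega^n$ and summing gives
$\int_Q\gamma_h|\nabla\omega_h|^2\le\frac12\|\omega^0\|_{L^2}^2$. Integrating
\eqref{eq:concave} with $H(s)=s^{2\theta}$ over $Q$ gives
\[
 \frac{2(1{-}2\theta)}\theta\int_Q\gamma_h|\nabla k_h^\theta|^2
 \le\int_\Omega k_h(T)^{2\theta}+\alpha_2\omega^*\!\int_Qk_h^{2\theta}\le C .
\]
This also covers $H_\eps(k_h)$, since
$|\nabla H_\eps(k_h)|=3k_h^{2/3}(1{+}\eps k_h)^{-2}|\nabla k_h^{1/3}|
\le C_\eps|\nabla k_h^{1/3}|$. The bounds in $L^2(W^{1,2})$ follow from
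\eqref{eq:gamma} and from the identity
$\|\nabla\bs w\|_{\bs L^2}^2=2\|\D(\bs w)\|_{\bs L^2}^2$ for $\bs w\in\bs V_h$.
Finally, \eqref{eq:interp} with $g=k_h(t)$ and $s=1/3$ bounds
$\int_Qk_h^{4/3}$.
\end{proof}

\subsection{Convergent subsequences}

\begin{lemma}\label{l:comp}
Let $(v_h)$ be any sequence of step functions that is bounded in
$L^\infty(L^2)\cap L^2(W^{1,2})$. Suppose that for each trigonometric
polynomial $\phi\ge0$ the negative part of
$t\mapsto\int_\Omega\phi\,\partial_hv_h(t)$ is bounded in $L^1(0,T)$. Then
$(v_h)$ is relatively compact in $L^2(Q)$.
\end{lemma}

\begin{proof}
The step functions $t\mapsto\int_\Omega\phi\,v_h(t)$ are bounded, and so are
the sums of their downward jumps. Hence their total variations are bounded, and
by Helly's theorem they are relatively compact in $L^2(0,T)$. Writing
$\phi=(\phi{+}c)-c$ with a large constant $c$ removes the sign condition on
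$\phi$. Thus the Fourier partial sums of $v_h$ over $|m|\le L$ are relatively
compact in $L^2(Q)$ for each $L$. By Parseval's identity they differ from $v_h$
by at most $CL^{-1}\|\nabla v_h\|_{\bs L^2(Q)}$ in $L^2(Q)$.
\end{proof}

By Lemma \ref{l:est} and the Cauchy--Schwarz inequality, the fluxes
$\nu_0\gamma_h\D(\bs u_h)-\bs u_h\otimes\check{\bs u}_h$ and
$\gamma_h\nabla v_h-v_h\check{\bs u}_h$, with $v_h$ from \eqref{eq:list}, are
bounded in $\bs L^1(Q)$. Therefore Lemma \ref{l:comp} applies to $\omega_h$ by
\eqref{eq:So}. It applies to $H_1(k_h)$ by \eqref{eq:concave}, whose right-hand
side is then at least $-\alpha_2\omega^*$. It also applies to the $i$th
component of $\bs u_h$: take $\bs w=P_h(\phi\,\bs e_i)$ in \eqref{eq:Su}, and
note that $\bs w$ is independent of $h$ for small $h$.

Along a subsequence, $\bs u_h$, $\omega_h$, and $H_1(k_h)$ thus converge in
$L^2(Q)$ and almost everywhere. As $H_1$ is strictly increasing, $k_h$
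converges a.e.\ to a function $k$ with values in $[0,\infty]$. The bound in
$L^{4/3}(Q)$, Fatou's lemma, and Vitali's theorem turn this into convergence in
$L^1(Q)$. Hence
\begin{equation}\label{eq:strong}
 \bs u_h,\check{\bs u}_h\to\bs u\ \text{ in }\bs L^2(Q),\qquad
 \omega_h,\check\omega_h\to\omega\ \text{ in }L^2(Q),\qquad
 k_h,\check k_h\to k\ \text{ in }L^1(Q).
\end{equation}
The retarded functions have the same limits because translations are continuous
in $L^1$ and $L^2$ and the initial values are bounded in the respective norms.
Passing to a further subsequence, we also have
\begin{equation}\label{eq:slices}
 \bs u_h(t)\to\bs u(t)\ \text{ in }\bs L^2(\Omega),\qquad
 k_h(t)\to k(t)\ \text{ in }L^1(\Omega)\qquad\text{for a.a. }t .
\end{equation}
It follows that $\bs u\in L^\infty(\bs L^2_{\diver})$ and $k\in L^\infty(L^1)$.
From \eqref{eq:bounds} we obtain \eqref{eq:T1}, and in particular
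$\gamma:=k/\omega\ge\kappa(T)/\omega^*$.

\begin{lemma}\label{l:flux}
Let $v_h$ be as in \eqref{eq:list}, and let $v=\omega$, $k^\theta$, or
$H_\eps(k)$, respectively. Then $v\in L^2(W^{1,2})$ and
\[
 \sqrt{\gamma_h}\,\nabla v_h\weak\sqrt\gamma\,\nabla v\ \text{ in }\bs L^2(Q),
 \qquad \gamma_h\nabla v_h\weak\gamma\nabla v\ \text{ in }\bs L^1(Q).
\]
Likewise $\bs u\in L^2(\bs W^{1,2}_{\diver})$, and the same convergences hold
with $\D(\bs u_h)$, $\D(\bs u)$ in place of $\nabla v_h$, $\nabla v$.
\end{lemma}

\begin{proof}
The functions $1/\check\omega_h$ are uniformly bounded and converge in measure,
so $\gamma_h\to\gamma$ in $L^1(Q)$ and $\sqrt{\gamma_h}\to\sqrt\gamma$ in
$L^2(Q)$. By \eqref{eq:strong} we have $v_h\to v$ in $L^2(Q)$, and so
$\nabla v_h\weak\nabla v$ in $\bs L^2(Q)$ by Lemma \ref{l:est}. The product of
a strongly and a weakly convergent sequence in $L^2$ converges weakly in $L^1$.
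Thus $\sqrt{\gamma_h}\,\nabla v_h\weak\sqrt\gamma\,\nabla v$ in $\bs L^1(Q)$,
and then in $\bs L^2(Q)$, where the sequence is bounded. A second
multiplication by $\sqrt{\gamma_h}$ gives the other limit. The argument for
$\bs u_h$ is identical.
\end{proof}

\subsection{Improved integrability of the limit}

In the limit the time lag is gone, and we can use $k\le\omega^*\gamma$.

\begin{lemma}\label{l:int}
The limit satisfies \eqref{eq:T2}. Moreover, $\gamma\nabla k$ and $k\bs u$ lie
in $\bs L^1(Q)$, while $\gamma\D(\bs u)$, $\gamma\nabla\omega$, and
$\bs u\otimes\bs u$ lie in $\bs L^q(Q)$ for all $q\in{[1,16/11[}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:flux}, the functions $\sqrt k\,\D(\bs u)$,
$\sqrt k\,\nabla\omega$, and $\bs g_\theta:=\sqrt k\,\nabla k^\theta$ lie in
$\bs L^2(Q)$ for all $\theta\in{]0,1/2[}$. The chain rule and H\"older's
inequality give
\[
 \nabla k^{\theta+1/2}=\frac{2\theta+1}{2\theta}\,\bs g_\theta\in\bs L^2(Q),
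 \qquad
 \nabla k=\frac1\theta\,k^{1/2-\theta}\bs g_\theta\in\bs L^{1/(1-\theta)}(Q).
\]
(Apply the chain rule first to the powers of $\min\{k,L\}$, which are Lipschitz
functions of $k^\theta$, and let $L\to\infty$.) Since $k\in L^\infty(L^1)$,
Poincar\'e's inequality yields $k^{\theta+1/2}\in L^2(W^{1,2})$ and
$k\in L^p(W^{1,p})$ with $p=1/(1{-}\theta)$. Now \eqref{eq:interp} with
$s=\theta+1/2$ shows $k\in L^{2\theta+5/3}(Q)$. As $\theta<1/2$ is arbitrary,
we obtain \eqref{eq:T2} and $k,\gamma\in L^r(Q)$ for all $r<8/3$.

The claims for $\gamma\nabla k$ and $k\bs u$ follow from $\frac38+\frac12<1$.
Those for $\gamma\D(\bs u)=\sqrt\gamma\cdot\sqrt\gamma\,\D(\bs u)$ and
$\gamma\nabla\omega$ follow from $\frac3{16}+\frac12=\frac{11}{16}$. Finally,
\eqref{eq:interp} with $g=|\bs u|^2$ and $s=1/2$ gives
$|\bs u|^2\in L^{5/3}(Q)$.
\end{proof}

In particular, part (a) of Definition \ref{def:weak} holds.

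\subsection{Limit passage $h\to0$ and construction of the defect measure}

Let $z\in\mathrm{Lip}_T(\overline Q)$ be extended by $0$ for $t>T$. If step
functions satisfy $v_h\to v$ in $L^1(Q)$ and $v^0\to v_0$ in $L^1(\Omega)$,
then
\begin{equation}\label{eq:parts}
\begin{aligned}
 \int_Qz\,\partial_hv_h
 &=-\int_Qv_h\,\frac{z(\cdot{+}h)-z}h-\frac1h\int_0^h\!\!\int_\Omega v^0z\\
 &\longrightarrow\ -\int_Qv\,\partial_tz-\int_\Omega v_0\,z(0),
\end{aligned}
\end{equation}
because the difference quotients of $z$ are uniformly bounded and converge
almost everywhere.

\medskip\noindent
\underline{Step 1. The equations for $\bs u$ and $\omega$:}
We test \eqref{eq:So} with $\varphi\in C^1_T(\overline Q)$. By
\eqref{eq:parts}, \eqref{eq:strong}, and Lemma \ref{l:flux}, the limit is
\eqref{eq:Wo}. Since $\bs f_h\to\bs f$ in $\bs L^2(Q)$, equation \eqref{eq:Su}
leads in the same way to \eqref{eq:Wu} for all
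$\bs v\in\bs C^1_{T,\diver}(\overline Q)$ with values in a fixed space
$\bs V_{h_0}$. A general $\bs v$ is the limit in $\bs C^1(\overline Q)$ of its
spatial Fej\'er means, which are of this form.

\medskip\noindent
\underline{Step 2. Time derivatives and initial values:}
It suffices to treat $16/5<\sigma\le4$, as larger $\sigma$ follow by
restricting the functionals. Then $4/3\le\sigma'<16/11$ for the dual exponent.
Let $X=\bs W^{1,\sigma}_{\diver}(\Omega)$. By Lemma \ref{l:int},
\[
 \langle G(t),\bs w\rangle=\int_\Omega\Big(\big(\bs u\otimes\bs u
   -\nu_0\gamma\D(\bs u)\big)(t):\nabla\bs w+\bs f(t)\cdot\bs w\Big)
\]
defines $G\in L^{\sigma'}(0,T;X^*)$. Smooth fields are dense in $X$, so
\eqref{eq:Wu} with $\bs v=\chi(t)\bs w(x)$ shows that
$\bs u(t)=\bs u_0+\int_0^tG$ in $X^*$ for a.a.\ $t$. We redefine $\bs u$ on a
null set of times so that this holds for all $t$. Then $\bs u'=G$ and
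$\bs u(0)=\bs u_0$. Being continuous in $X^*$ and essentially bounded in
$\bs L^2_{\diver}(\Omega)\subset X^*$, the function $\bs u$ is weakly
continuous in $\bs L^2(\Omega)$. The same argument applies to $\omega$ with
$X=W^{1,\sigma}(\Omega)$. This proves \eqref{eq:T3} and \eqref{eq:T4}.

\medskip\noindent
\underline{Step 3. The energy relations:}
Let $t$ be as in \eqref{eq:slices}. In \eqref{eq:E1} we bound
$\int_0^{\bar t}\!\int_\Omega S_h$ from below by
$\int_0^t\!\int_\Omega\nu_0\gamma_h|\D(\bs u_h)|^2$. Lemma \ref{l:flux} and the
weak lower semicontinuity of the $L^2$ norm then give \eqref{eq:Ekin}. In the
sum of \eqref{eq:E1} and \eqref{eq:E2} the source $S_h$ cancels, and all other
terms converge by \eqref{eq:strong} and \eqref{eq:slices}. This gives
\eqref{eq:Etot} with equality.

\medskip\noindent
\underline{Step 4. The inequality for $k$:}
For $z\in\mathrm{Lip}_T(\overline Q)$ let $\Lambda(z)$ be the left-hand side of
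\eqref{eq:Wk}, which is well defined by Lemma \ref{l:int}. We claim that
$\Lambda(z)\ge0$ if $z\ge0$.

Fix $\eps>0$. We take $H=H_\eps$ in \eqref{eq:concave}, drop the last term,
multiply by $z$, and integrate over $Q$. The left-hand side converges by
\eqref{eq:parts}, \eqref{eq:strong}, and Lemma \ref{l:flux}. On the right-hand
side, the factor $zH_\eps'(k_h)\ge0$ is uniformly bounded and converges almost
everywhere. Hence the sink term converges, and
\[
 \big(zH_\eps'(k_h)\gamma_h\big)^{1/2}\D(\bs u_h)\weak
 \big(zH_\eps'(k)\gamma\big)^{1/2}\D(\bs u)\quad\text{in }\bs L^2(Q).
\]
By lower semicontinuity we arrive at
\begin{multline*}
 \int_Q\Big({-}H_\eps(k)\,\partial_tz
  +\big(H_\eps'(k)\,\gamma\nabla k-H_\eps(k)\bs u\big)\cdot\nabla z\Big)
  -\int_\Omega H_\eps(k_0)\,z(0)\\
 \ge\int_QH_\eps'(k)\big(\nu_0\gamma|\D(\bs u)|^2-\alpha_2k\omega\big)z .
\end{multline*}
As $\eps\searrow0$ we have $0\le H_\eps(s)\nearrow s$ and
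$0\le H_\eps'(s)\nearrow1$. Lemma \ref{l:int} and dominated convergence give
$\Lambda(z)\ge0$.

\medskip\noindent
\underline{Step 5. The defect measure:}
For any $z\in\mathrm{Lip}_T(\overline Q)$ put
$\chi(t)=\max_{\Omega\times[t,T]}|z|$. This function is Lipschitz and
non-increasing, with $\chi(0)=\|z\|_\infty$ and $\chi(T)=0$. Applying Step 4 to
$\chi\pm z\ge0$ we find
\[
 |\Lambda(z)|\le\Lambda(\chi)\le\int_Qk\,\big(|\chi'|+\alpha_2\omega\chi\big)
 \le(1+\alpha_2\omega^*T)\,\|k\|_{L^\infty(L^1)}\,\|z\|_\infty .
\]
By density, $\Lambda$ extends to a bounded positive functional on
$C_0(\Omega\times{[0,T[})$, the space of continuous functions on $\overline Q$
that vanish at $t=T$. By Riesz' theorem it is represented by a finite
non-negative Radon measure $\mu$, which we extend by zero to
$\Omega\times\{T\}$. This is \eqref{eq:Wk}, and Theorem \ref{th:main} is
proved.\qed

\begin{remark}[Mass of the defect measure]\slshape
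Let $z$ in \eqref{eq:Wk} depend only on time and approximate the indicator
function of $[0,t]$. Comparing the result with the equality in
\eqref{eq:Etot}, we see that for a.a.\ $t$ the mass $\mu(\Omega\times[0,t])$
equals the difference of the two sides of \eqref{eq:Ekin}. This is the
cancellation anticipated in \cite[Sec.\,3]{MieNau22}. For bounded domains a
local version is contained in \cite{BulMal19}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AleVil02}
R.~Alexandre and C.~Villani.
On the Boltzmann equation for long-range interactions.
\emph{Comm. Pure Appl. Math.} 55 (2002), 30--70.

\bibitem{BocGal89}
L.~Boccardo and T.~Gallou\"et.
Non-linear elliptic and parabolic equations involving measure data.
\emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BulMal19}
M.~Bul\'\i\v cek and J.~M\'alek.
Large data analysis for Kolmogorov's two-equation model of turbulence.
\emph{Nonlinear Anal. Real World Appl.} 50 (2019), 104--143. arXiv:1611.01184.

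\bibitem{CuFaSa23}
O.~Cuvillier, F.~Fanelli, and E.~Salguero.
Well-posedness of the Kolmogorov two-equation model of turbulence in optimal
Sobolev spaces. arXiv:2306.16014.

\bibitem{Eva10}
L.~C.~Evans.
\emph{Partial Differential Equations}, 2nd ed. Amer. Math. Soc., 2010.

\bibitem{Fei04}
E.~Feireisl.
\emph{Dynamics of Viscous Compressible Fluids}. Oxford Univ. Press, 2004.

\bibitem{HeKhLa14}
R.~Herbin, W.~Kheriji, and J.-C.~Latch\'e.
On some implicit and semi-implicit staggered schemes for the shallow water and
Euler equations.
\emph{ESAIM Math. Model. Numer. Anal.} 48 (2014), 1807--1857.

\bibitem{Hop51}
E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{Kol42}
A.~N.~Kolmogorov.
Equations of turbulent motion of an incompressible fluid (Russian).
\emph{Izv. Akad. Nauk SSSR Ser. Fiz.} 6 (1942), 56--58.

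\bibitem{KosKub19a}
P.~Kosewski and A.~Kubica.
Local in time solution to Kolmogorov's two-equation model of turbulence.
arXiv:1906.08020.

\bibitem{KosKub19b}
P.~Kosewski and A.~Kubica.
Global in time solution to Kolmogorov's two-equation model of turbulence with
small initial data. arXiv:1911.07720.

\bibitem{Lew97}
R.~Lewandowski.
The mathematical analysis of the coupling of a turbulent kinetic energy
equation to the Navier--Stokes equation with an eddy viscosity.
\emph{Nonlinear Anal.} 28 (1997), 393--417.

\bibitem{Mic94}
R.~E.~Mickens.
\emph{Nonstandard Finite Difference Models of Differential Equations}.
World Scientific, 1994.

\bibitem{MieNau15}
A.~Mielke and J.~Naumann.
Global-in-time existence of weak solutions to Kolmogorov's two-equation model
of turbulence.
\emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 321--326.

\bibitem{MieNau22}
A.~Mielke and J.~Naumann.
On the existence of global-in-time weak solutions and scaling laws for
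Kolmogorov's two-equation model for turbulence.
arXiv:1801.02039, revision of June 2022.

\bibitem{MohPir94}
B.~Mohammadi and O.~Pironneau.
\emph{Analysis of the K-Epsilon Turbulence Model}. Wiley and Masson, 1994.

\bibitem{Pat80}
S.~V.~Patankar.
\emph{Numerical Heat Transfer and Fluid Flow}. Hemisphere, 1980.

\bibitem{Spa91}
D.~B.~Spalding.
Kolmogorov's two-equation model of turbulence.
\emph{Proc. Roy. Soc. London Ser. A} 434 (1991), 211--216.

\bibitem{YuZuo20}
C.~Yu and B.~Zuo.
Global existence of weak solutions to the Navier--Stokes equations with
temperature-depending viscosity coefficient. arXiv:2010.08080.

\end{thebibliography}

\end{document}
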